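\documentclass{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\title{Mixed volumes of hypersimplices by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.\ Liu proved that every mixed volume of hypersimplices, suitably normalized, counts a family of permutations called $C$-permutations. We give a short proof of this theorem. We replace the hypersimplices by their top faces one at a time, and observe that each replacement changes a single term in the classical facet formula for mixed volumes. These terms correspond to the possible first letters of a $C$-permutation. The same argument proves Liu's theorem in type $B$.
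\end{abstract}

\section{Introduction}

The \emph{hypersimplex} $\Delta_{k,n}$ is the polytope in $\R^{n+1}$ whose vertices are the $0/1$ vectors with exactly $k$ ones. We identify it throughout with its image in $\R^n$ under the map which forgets the last coordinate, and measure volumes there. For $1 \le k \le n$, it is classical that $n! \Vol \Delta_{k,n}$ counts the permutations in $S_n$ with $k-1$ descents.

For polytopes $P_1, \dotsc, P_n \subset \R^n$, the volume of the Minkowski sum $\lambda_1 P_1 + \dotsb + \lambda_n P_n$ is a homogeneous polynomial of degree $n$ in $\lambda_1, \dotsc, \lambda_n \ge 0$. We write $\MV(P_1,\dotsc,P_n)$ for the coefficient of $\lambda_1 \dotsb \lambda_n$; this is $n!$ times the usual \emph{mixed volume}. Postnikov \cite{Post} introduced the \emph{mixed Eulerian numbers}
\[
A_{c_1,\dotsc,c_n} = \MV(\underbrace{\Delta_{1,n},\dotsc,\Delta_{1,n}}_{c_1}, \dotsc, \underbrace{\Delta_{n,n},\dotsc,\Delta_{n,n}}_{c_n}),
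\qquad c_1 + \dotsb + c_n = n,
\]
and expressed them as weighted sums over binary trees. Liu \cite{Liu} then showed that they count \emph{$C$-permutations}, which are defined by a deletion process recalled in Section~\ref{sec:main}.

The known proofs of Liu's theorem go through the permutohedron. Liu identifies a Minkowski sum of hypersimplices with a permutohedron, finds its cross sections from its defining inequalities, obtains an integral recursion for its volume, and extracts coefficients by repeated differentiation under the integral sign. Nadeau and Tewari \cite{NT} recover the theorem, along with a $q$-analogue, by dissecting the permutohedron into combinatorial cubes and counting labeled trees. One can also reach Liu's recursion by combining Postnikov's divided symmetrization formula for the volume \cite{Post} with the factorization of divided symmetrization due to Nadeau, Spink, and Tewari \cite{NST}.

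In this paper we work with the hypersimplices themselves, and need no permutohedra, cross sections, dissections, or integrals. Besides one textbook formula for mixed volumes, we use only the following remark: if a number is not among the $k$ largest in a list, then it is not among the $l$ largest for any $l \le k$. This makes the mixed volume telescope into a sum of $n$ mixed volumes of one dimension less (Proposition~\ref{telescope}), and that sum is Liu's deletion rule.

The closest earlier argument that we know is due to Katz and Kutler \cite[Section~3.2]{KK}. They obtain a deletion--contraction relation for matroidal mixed Eulerian numbers by replacing one factor at a time in the Chow ring of a matroid. For the Boolean matroid, their relation gives Proposition~\ref{telescope} in the case where $\{i : c_i > 0\}$ is an interval, a hypothesis which they use to discard unwanted terms. Our telescoping sum is a polyhedral counterpart of theirs. The remark above discards all the unwanted terms at once, with no hypothesis on the $c_i$.

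As a second application, in Section~\ref{sec:B} we prove Liu's interpretation of the type $B$ mixed Eulerian numbers.

\section{Faces and mixed volumes}

We first record the general facts that we need. By its definition, $\MV$ is symmetric, and is unchanged when an argument is translated. It vanishes if one of its arguments is a point, since the volume then does not depend on the corresponding $\lambda_i$. It also vanishes if the sum of its arguments is not full-dimensional.

For a polytope $P \subset \R^n$ and a vector $u \in \R^n$, let $h_P(u)$ be the maximum of $\langle u,x \rangle$ over $x \in P$, and let $P^u$ be the face on which it is attained. The following is the standard facet formula; see \cite[Section~5.1]{Sch}. It expresses the fact that adding $\varepsilon P$ to a polytope pushes the facet with outer unit normal $u$ outward by $\varepsilon h_P(u)$.

\begin{prop} \label{facet}
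Let $n \ge 2$, and let $P, Q_1, \dotsc, Q_{n-1}$ be polytopes in $\R^n$, of any dimensions. Then
\[
\MV(P,Q_1,\dotsc,Q_{n-1}) = \sum_u h_P(u) \MV(Q_1^u,\dotsc,Q_{n-1}^u).
\]
The sum is over unit vectors $u$, and has finitely many nonzero terms. The mixed volumes on the right are computed in the Euclidean space $u^\perp$, after translating the faces into it.
\end{prop}

For $1 \le k \le n$ and $n \ge 2$, the first coordinate ranges over $[0,1]$ on $\Delta_{k,n}$. We call the face $x_1 = 1$ the \emph{top} and the face $x_1 = 0$ the \emph{floor}. Looking at vertices, we see that these faces are
\begin{equation} \label{faces}
\{1\} \times \Delta_{k-1,n-1} \qquad \text{and} \qquad \{0\} \times \Delta_{k,n-1},
\end{equation}
respectively. Note that $\Delta_{0,n-1}$ and $\Delta_{n,n-1}$ are points.

\section{The main theorem} \label{sec:main}

\subsection{$C$-permutations}

The following notions are Liu's \cite[Section~3]{Liu}. A \emph{division} of a totally ordered $n$-element set $S$ is a sequence $C = (C_1,\dotsc,C_n)$ obtained by cutting $S$, read in increasing order, into $n$ consecutive blocks, some of which may be empty. Put $\abs{C} = (\abs{C_1},\dotsc,\abs{C_n})$. We say that the elements of $C_i$ have \emph{level} $i$.

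An element $s \in C_i$ splits the rest of its block into the set $C_i^-$ of smaller elements and the set $C_i^+$ of larger elements. It is \emph{admissible} unless $i = 1$ and $C_i^- \neq \emptyset$, or $i = n$ and $C_i^+ \neq \emptyset$. \emph{Deleting} an admissible $s$ produces the division
\[
C^s = (C_1, \dotsc, C_{i-2},\ C_{i-1} \cup C_i^-,\ C_i^+ \cup C_{i+1},\ C_{i+2}, \dotsc, C_n)
\]
of $S \setminus \{s\}$, where the block containing $C_i^-$ is omitted if $i = 1$, and the block containing $C_i^+$ is omitted if $i = n$. Thus deletion lowers by one the level of each element of $C_i^- \cup C_{i+1} \cup \dotsb \cup C_n$, and preserves all other levels.

An ordering $w_1 \dotsc w_n$ of $S$ is a \emph{$C$-permutation} if $w_1$ is admissible and, when $n > 1$, the word $w_2 \dotsc w_n$ is a $C^{w_1}$-permutation.

\begin{exam} \label{exam}
For $C = (\emptyset,\{1,2\},\emptyset,\{3,4\})$, every element except $3$ is admissible, and
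\[
C^4 = (\emptyset,\{1,2\},\{3\}), \qquad C^1 = (\emptyset,\{2\},\{3,4\}), \qquad C^2 = (\{1\},\emptyset,\{3,4\}).
\]
Continuing, we find nine $C$-permutations: $4123$, $4132$, $4213$, $4231$; $1243$, $1423$; and $2143$, $2413$, $2431$.
\end{exam}

\begin{thm}[Liu \cite{Liu}] \label{main}
For every division $C$, there are exactly $A_{\abs{C}}$ $C$-permutations.
\end{thm}

\subsection{Proof of Theorem~\ref{main}}

The geometric part of the proof is the following identity.

\begin{prop} \label{telescope}
Let $n \ge 2$ and $n \ge k_1 \ge \dotsb \ge k_n \ge 1$. Then
\[
\MV(\Delta_{k_1,n},\dotsc,\Delta_{k_n,n}) = \sum_{j=1}^n \MV(\Delta_{k_1-1,n-1},\dotsc,\Delta_{k_{j-1}-1,n-1},\ \Delta_{k_{j+1},n-1},\dotsc,\Delta_{k_n,n-1}).
\]
\end{prop}

\begin{proof}
Let $P_i = \Delta_{k_i,n}$, with top $T_i$ and floor $F_i$. For every $u \in \R^n$ and every $j$,
\begin{equation} \label{key}
\text{if $P_j^u$ does not meet $T_j$, then $P_i^u \subseteq F_i$ for all $i > j$.}
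\end{equation}
Indeed, choosing a vertex of $\Delta_{k,n}$ which maximizes $\langle u,x \rangle$ means choosing $k$ largest entries from the list $u_1,\dotsc,u_n,0$. No such choice includes the first entry if and only if at least $k$ entries exceed $u_1$. If this holds for $k = k_j$, then it holds for $k = k_i \le k_j$.

Now replace the $P_i$ by their tops one at a time, setting
\[
M_j = \MV(T_1,\dotsc,T_j,P_{j+1},\dotsc,P_n).
\]
Then $M_0$ is the left side of the identity, and $M_n = 0$ because $T_1 + \dotsb + T_n$ lies in a hyperplane. Applying Proposition~\ref{facet} to the $j$-th argument of $M_{j-1}$ and of $M_j$ gives
\[
M_{j-1} - M_j = \sum_u \bigl( h_{P_j}(u) - h_{T_j}(u) \bigr) \MV(T_1^u,\dotsc,T_{j-1}^u,P_{j+1}^u,\dotsc,P_n^u).
\]
Suppose the term indexed by $u$ is nonzero. Since its first factor is nonzero, $P_j^u$ does not meet $T_j$. So by \eqref{key}, the coordinate $x_1$ is constant on each of the $n-1$ faces in the second factor. Since the second factor is nonzero, the sum of these faces has dimension $n-1$. This sum is orthogonal to both $u$ and $e_1 = (1,0,\dotsc,0)$, so $u = \pm e_1$. The first factor equals $0$ at $u = e_1$ and $1$ at $u = -e_1$. Only the latter term remains, and therefore
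\[
M_{j-1} - M_j = \MV(T_1,\dotsc,T_{j-1},F_{j+1},\dotsc,F_n).
\]
Summing over $j$ and using \eqref{faces} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $n$. For $n = 1$ there is one $C$-permutation, and $\Delta_{1,1} = [0,1]$ has length $1$.

Let $n \ge 2$. List the elements of $S$ as $s_1,\dotsc,s_n$ by reading the blocks in the order $C_n,\dotsc,C_1$, each block in increasing order. Apply Proposition~\ref{telescope}, with $k_j$ the level of $s_j$. The left side is $A_{\abs{C}}$. If $s = s_j$ lies in $C_i$, then the elements listed before $s$ are those of $C_i^- \cup C_{i+1} \cup \dotsb \cup C_n$. The $j$-th summand omits $s$, lowers the levels of these elements by one, and preserves the others. If $s$ is admissible, this is exactly the deletion of $s$, so the summand is $A_{\abs{C^s}}$. If $s$ is not admissible, then either an element of $C_1^-$ contributes the point $\Delta_{0,n-1}$ or an element of $C_n^+$ contributes the point $\Delta_{n,n-1}$, so the summand is $0$. Hence
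\[
A_{\abs{C}} = \sum_{s \text{ admissible}} A_{\abs{C^s}}.
\]
By induction, $A_{\abs{C^s}}$ is the number of $C$-permutations beginning with $s$, and the theorem follows.
\end{proof}

\begin{exam}
For the division in Example~\ref{exam}, the list is $3,4,1,2$, with levels $4,4,2,2$. The four summands have levels $(4,2,2)$, $(3,2,2)$, $(3,3,2)$, and $(3,3,1)$, so
\[
A_{0,2,0,2} = 0 + A_{0,2,1} + A_{0,1,2} + A_{1,0,2} = 0 + 4 + 2 + 3.
\]
\end{exam}

\section{Type $B$ mixed Eulerian numbers} \label{sec:B}

For $1 \le k \le n$, let $\Gamma_{k,n} \subset \R^n$ be the convex hull of the vectors in $\{-1,0,1\}^n$ with exactly $k$ nonzero entries. The number $B_{c_1,\dotsc,c_n}$ is defined like $A_{c_1,\dotsc,c_n}$, with $\Gamma_{k,n}$ in place of $\Delta_{k,n}$. \emph{Type $B$ $C$-permutations} are defined like $C$-permutations, with one change: for $n \ge 2$, every $s \in C_n$ is admissible, and deleting it moves all of $C_n \setminus \{s\}$ into $C_{n-1}$.

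\begin{thm}[{Liu \cite[Section~5]{Liu}}]
For every division $C$ of an $n$-element set, there are exactly $2^{-n} B_{\abs{C}}$ type $B$ $C$-permutations.
\end{thm}

\begin{proof}
For $k \ge 0$, let $\Gamma^+_{k,n} \subset \R^n$ be the convex hull of the $0/1$ vectors with at most $k$ ones. Given $\lambda_i \ge 0$ and $1 \le k_i \le n$, put
\[
K = \sum_i \lambda_i \Gamma_{k_i,n}, \qquad K^+ = \sum_i \lambda_i \Gamma^+_{k_i,n}.
\]
We first check that $K^+ = K \cap \R_{\ge 0}^n$. Let $u^+$ be obtained from $u$ by replacing its negative entries with zeros. We have $h_{K^+}(u) = h_K(u^+) \le h_K(u)$, since this holds for each summand. Thus $K^+ \subseteq K \cap \R_{\ge 0}^n$. Conversely, if $x \in K \cap \R_{\ge 0}^n$, then $\langle u,x \rangle \le \langle u^+,x \rangle \le h_K(u^+) = h_{K^+}(u)$ for all $u$, so $x \in K^+$. As $K$ is invariant under sign changes of coordinates, $\Vol K = 2^n \Vol K^+$. Therefore $2^{-n} B_{\abs{C}}$ is the corresponding mixed volume of the polytopes $\Gamma^+_{k,n}$.

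For $1 \le k \le n$ and $n \ge 2$, the polytope $\Gamma^+_{k,n}$ has top $\{1\} \times \Gamma^+_{k-1,n-1}$ and floor $\{0\} \times \Gamma^+_{k,n-1}$. Choosing a vertex which maximizes $\langle u,x \rangle$ means choosing $k$ largest entries from the list $u_1,\dotsc,u_n,0,\dotsc,0$, padded with $n$ zeros. So \eqref{key} holds for the same reason as before, and the proof of Proposition~\ref{telescope} applies with $\Gamma^+$ in place of $\Delta$.

We now run the induction from the proof of Theorem~\ref{main}, starting from $\Gamma^+_{1,1} = [0,1]$. The polytope $\Gamma^+_{0,n-1}$ is again a point. The only difference is that $\Gamma^+_{n,n-1}$ equals $\Gamma^+_{n-1,n-1}$ instead of being a point. So when $s \in C_n$, the elements of $C_n^+$ move to level $n-1$ along with those of $C_n^-$, which is the type $B$ rule.
\end{proof}

\end{document}
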